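# Tight bounds for online correlation clustering in every $\ell_p$-norm

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to absolute constants, the competitive ratio of online $\ell_p$-norm correlation clustering for every $p\in[1,\infty]$ in two standard models.

- Given a random $\varepsilon$-sample of the vertices, the ratio is $\Theta(\min\{p,\log n\}/\varepsilon)$ for $n^{-1/2}\le\varepsilon\le 3/4$. The previous upper bounds were $O(\varepsilon^{-8}\log^4 n)$ for $1<p<\infty$ and $O(\varepsilon^{-6}\log n)$ for $p=\infty$.
- Under random arrival order, the ratio is $\Theta(1)$ for $p\le2$ and $\Theta(n^{1/2-1/p})$ for $p\ge2$. Previously, a constant ratio was known for $p=1$, and a lower bound of $\Omega(n^{1/3})$ for $p=\infty$.

In each model, one deterministic algorithm is optimal for all $p$ at once.

## 1. Introduction

An instance of correlation clustering is a graph $G=(V,E)$ on $n\ge 2$ vertices. Edges are similar pairs and non-edges are dissimilar pairs. Let $N[v]$ be the closed neighborhood of $v$. For a partition $\mathcal C$ of $V$, let $\mathcal C(v)$ be the cluster of $v$. The number of disagreements at $v$ is
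$$y_{\mathcal C}(v)=|N[v]\,\triangle\,\mathcal C(v)|.$$
The goal is to minimize $\|y_{\mathcal C}\|_p$, and the optimum is denoted $\mathrm{OPT}_p$. The case $p=1$ is the classical problem [2], and $p=\infty$ is min-max correlation clustering [12].

In the online problem, each arriving vertex reveals its edges to earlier vertices. It must then irrevocably join a cluster or open a new one. An algorithm is $\alpha$-competitive if $\mathbb E\|y_{\mathcal C}\|_p\le\alpha\,\mathrm{OPT}_p$ on every instance. Adversarial order forces $\alpha=\Omega(n)$ [11], which motivates two relaxations.

- **Online with a sample.** After $G$ is fixed, each vertex is put in a set $S$ independently with probability $\varepsilon$. The algorithm sees $G[S]$, and the other vertices then arrive in adversarial order. Cost is measured on all of $V$.
- **Random order.** There is no sample, and the vertices arrive in uniformly random order.

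### Previous results

For $p=1$ both models are understood. Pivot is 3-competitive in random order (Ailon, Charikar and Newman [1]). The ratio with a sample is $\Theta(1/\varepsilon)$ (Lattanzi, Moseley, Vassilvitskii, Wang and Zhou [10]).

For $p>1$, the best bounds we know of are due to Davies, Moseley and Newman [7]. They give a single algorithm in the sample model that achieves the upper bounds credited to them below with high probability. For $p=1$ it achieves $O(\varepsilon^{-6})$ in expectation.

| Model | Norm | Previous | This paper |
|---|---|---|---|
| Sample | $1<p<\infty$ | $O(\varepsilon^{-8}\log^4n)$ [7] | $\Theta(\min\{p,\log n\}/\varepsilon)$ |
| Sample | $p=\infty$ | $O(\varepsilon^{-6}\log n)$ and $\Omega(\varepsilon^{-1}\log n)$ [7] | $\Theta(\varepsilon^{-1}\log n)$ |
| Random order | $1<p\le2$ | — | $\Theta(1)$ |
| Random order | $2<p<\infty$ | — | $\Theta(n^{1/2-1/p})$ |
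| Random order | $p=\infty$ | $\Omega(n^{1/3})$ [7] | $\Theta(\sqrt n)$ |

Offline, one clustering approximates all $\ell_p$-norms [6], and even all symmetric norms [4], within a constant factor. A *symmetric norm* is one invariant under permutations and sign changes of the coordinates.

### New results

All hidden constants are absolute, and we have not optimized them. All algorithms run in polynomial time.

**Theorem 1 (sample).**

(a) There is a deterministic algorithm, which does not know $n$, $\varepsilon$ or $p$, whose output satisfies, for every $\varepsilon\in(0,1]$ and $p\in[1,\infty]$,
$$\mathbb E\|y_{\mathcal C}\|_p=O\big(\min\{p,\log n\}/\varepsilon\big)\cdot \mathrm{OPT}_p .$$
With probability at least $1-1/n$, its output is within a factor $O(\varepsilon^{-1}\log n)$ of optimal for all symmetric norms simultaneously. The arrival order may depend on $S$.

(b) For all sufficiently large $n$, all $\varepsilon\in[n^{-1/2},3/4]$ and all $p\in[1,\infty]$, every randomized algorithm has ratio $\Omega(\min\{p,\log n\}/\varepsilon)$.

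**Theorem 2 (random order).**

(a) There is a deterministic algorithm, which does not know $n$ or $p$, with ratio $O(\max\{1,n^{1/2-1/p}\})$ for every $p\in[1,\infty]$.

(b) For every $p\in[2,\infty]$, every randomized algorithm has ratio $\Omega(n^{1/2-1/p})$.

Thus random order permits a constant ratio exactly when $p\le2$. Pivot does not achieve this. On a clique minus a perfect matching, its $\ell_2$ ratio is $\Omega(\sqrt n)$.

### Approach

Our starting point is a second paper of Davies, Moseley and Newman [8]. It gives a constant-competitive online algorithm for the $\ell_1$ objective when the dissimilarities form a metric. Its key idea is that a cluster's center should move with the cluster's mass, and that larger clusters should have priority. Mistakes can then be charged to points at intermediate distance.

We use a form of this idea that needs no metric. The moving center becomes a two-thirds vote among the current members, and larger clusters keep their priority. The rule resembles the voting heuristic studied experimentally in [9]. Lemma 3 shows that it recovers any clique, in any order, up to an error proportional to the clique's vertex boundary. That boundary plays the role of the points at intermediate distance.

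We also borrow the comparison of neighborhoods inside the sample from [7], the split of an optimal cluster into good and bad vertices from [2], and the use of top-$i$ norms from [4, 5].

## 2. The majority rule

> **Majority($H$).** The vertices of a graph $H$ arrive online. An arriving vertex $v$ is *eligible* for an existing cluster if more than two thirds of its current members are $H$-neighbors of $v$. Put $v$ in a largest cluster for which it is eligible, breaking ties by age. If there is none, open the cluster $\{v\}$.

The *rank* $r(v)$ is the size of $v$'s cluster just after $v$ is placed. The rule gives
$$r(v)=1\quad\text{or}\quad r(v)-1<\tfrac32\cdot\#\{\text{earlier $H$-neighbors of }v\}.\tag{1}$$

For an output clustering $\mathcal C$ and any vertex set $K$, define the *recovery error*
$$M(K)=\min\{|K\triangle C| : C\in\mathcal C\cup\{\emptyset\}\}.$$
Note that $M(K)\le|K|$, and that $M(K)\le M(A)+|K\setminus A|$ for $A\subseteq K$.

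**Lemma 3 (stability).** Run Majority($H$) in any order. Let $A$ be a clique of $H$. Let $Z$ be a set disjoint from $A$ that contains all neighbors of $A$ outside $A$. Then $M(A)\le8|Z|$.

*Proof.* Let $F$ be the set of vertices outside $A\cup Z$, so there are no edges between $A$ and $F$. For a cluster $C$, let $z_C$ be its *final* number of members from $Z$. Let $a$ and $f$ be its *current* numbers of members from $A$ and $F$.

A vertex of $A$ can join the existing cluster $C$ only if $2f<a+z_C$. A vertex of $F$ can join only if $2a<f+z_C$. Hence
$$\min\{a,f\}\le z_C\quad\text{at all times.}$$
Indeed, a first violation would require a vertex of $A$ to join while $a=z_C<f$, or a vertex of $F$ to join while $f=z_C<a$. Both are excluded.

Call $C$ *mature* once $a>4z_C$. A mature cluster stays mature and has at most $2z_C$ members outside $A$. So every later vertex of $A$ is eligible for it.

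Let $L$ be the current size of the largest mature cluster, or $0$ if there is none. This quantity never decreases. An arriving vertex of $A$ is placed in a cluster whose previous size is at least $L$, where a new cluster has previous size $0$. If that cluster is mature after the placement, then $L$ increases by at least one. This happens for all but at most $\sum_C4z_C=4|Z|$ vertices of $A$. So at the end $L\ge|A|-4|Z|$.

If $|A|\le4|Z|$, we are done. Otherwise the largest mature cluster $C$ satisfies
$$|A\triangle C|=|A|-|C|+2|C\setminus A|\le4|Z|+4|Z|.\qquad\square$$

In particular, for any vertex sets $K$ and $B$:
$$\text{if $K\setminus B$ is a clique with no neighbors outside $K\cup B$, then } M(K)\le9|B|.\tag{2}$$
Fixed pivots have no such property, since one pivot adjacent to half of a clique splits the clique in two.

Next we convert recovery errors into cost. For $x\in\mathbb R^n_{\ge0}$, let $T_i(x)$ be the sum of its $i$ largest entries. Each $T_i$ defines a symmetric norm. We use **Ky Fan's dominance theorem** [3, Ch. IV]: if $x,x'\ge0$ and $T_i(x)\le T_i(x')$ for all $i$, then $\|x\|\le\|x'\|$ for every symmetric norm.

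From now on, $\mathcal K$ denotes an arbitrary comparison clustering and $y=y_{\mathcal K}$.

**Lemma 4 (charging).** Suppose the output $\mathcal C$ satisfies
$$r(v)\le3\big(|\mathcal K(v)|+y(v)\big)\quad\text{for all }v.\tag{3}$$
Let $m\in\mathbb R^n$ have $M(K)$ entries equal to $|K|$ for each $K\in\mathcal K$, and zeros elsewhere. The following hold for every symmetric norm.

(i) $\|y_{\mathcal C}\|\le7\|y\|+16\|m\|$.

(ii) Suppose $M(K)\le\gamma|B_K|$ for each $K\in\mathcal K$, where $B_K\subseteq V$ and $\gamma\ge1$. Then $\|m\|\le\gamma\|w\|$, where $w(v)=\sum_{K:\,v\in B_K}|K|$.

*Proof.* We start with an observation. Suppose the nonzero entries of $x\ge0$ are divided into blocks indexed by $K\in\mathcal K$. Suppose also that the entries of block $K$ are each at most $c|K|$ and sum to at most $cM(K)|K|$. Then any $i_K$ entries of that block sum to at most $c\min\{i_K,M(K)\}|K|$. So $T_i(x)\le cT_i(m)$ for all $i$, and $\|x\|\le c\|m\|$.

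(i) Call $K$ *matched* if $M(K)<|K|/2$. In that case fix $C_K\in\mathcal C$ with $|K\triangle C_K|=M(K)$, and call the vertices of $K\cap C_K$ *settled*. All other vertices are *unsettled*. Define three vectors, equal to zero where not specified.

- Let $x_1(v)=M(\mathcal K(v))$ for settled $v$, and $x_1(v)=|\mathcal K(v)|$ for unsettled $v$. On each $K$, matched or not, these entries are at most $|K|$ and sum to at most $2M(K)|K|$. So $\|x_1\|\le2\|m\|$.

- Let $x_2(v)=|\mathcal C(v)|$ for unsettled $v$ that lie in some $C_K$. Such a vertex lies in $C_K\setminus K$, and we assign it to block $K$. That block has at most $M(K)$ entries, each at most $2|K|$. So $\|x_2\|\le2\|m\|$.

- Let $x_3(v)=|\mathcal C(v)|$ when $\mathcal C(v)$ is not one of the clusters $C_K$. All such vertices are unsettled, so $r(v)\le3(x_1(v)+y(v))$ by (3). Let $v\mapsto v'$ reverse the order of ranks within each cluster. Then $|\mathcal C(v)|\le r(v)+r(v')$. So $\|x_3\|\le6\|x_1\|+6\|y\|$.

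For every $v$,
$$y_{\mathcal C}(v)\le y(v)+|\mathcal K(v)\triangle\mathcal C(v)|\le y(v)+x_1(v)+x_2(v)+x_3(v).\tag{4}$$
Taking norms proves (i).

(ii) Choose at most $i$ nonzero entries of $m$, of which $i_K$ belong to $K$. Their sum is at most $\gamma\sum_K\min\{i_K,|B_K|\}|K|$. Now choose $\min\{i_K,|B_K|\}$ vertices from each $B_K$. This gives at most $i$ distinct vertices, whose $w$-values sum to at least $\sum_K\min\{i_K,|B_K|\}|K|$. So $T_i(m)\le\gamma T_i(w)$. $\square$

Finally, for any $K\subseteq V$ define
$$e_K(v)=\begin{cases}|N[v]\triangle K|&v\in K,\\ |N[v]\cap K|&v\notin K.\end{cases}$$
Then $e_{\mathcal K(v)}(v)=y(v)$, and
$$\sum_{K\in\mathcal K}e_K(v)\le2y(v).\tag{5}$$

## 3. The sample model: proof of Theorem 1(a)

### The algorithm

Let $\sigma(v)=N[v]\cap S$. Define a graph $H$ on $V$ in which distinct $u,v$ are adjacent if either

- $|\sigma(u)\cap\sigma(v)|>\frac12\max\{|\sigma(u)|,|\sigma(v)|\}$, or
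- $\sigma(u)=\sigma(v)=\emptyset$ and $uv\in E$.

Process $S$ first, in any order, and then the other vertices as they arrive. Let $R_v$ consist of $S$ and all vertices processed up to and including $v$. When $v$ is processed, the algorithm knows $N[v]\cap R_v$ and all $H$-edges from $v$ to earlier vertices.

> If $v$ has more than $2|N[v]\cap R_v|$ earlier $H$-neighbors, *discard* it, making it a permanent singleton. Otherwise pass $v$ to Majority, run on the subgraph of $H$ induced by the undiscarded vertices.

By (1) and integrality, $r(v)\le3|N[v]|\le 3(|\mathcal K(v)|+y(v))$ for every $v$. So (3) holds.

### A deterministic guarantee

**Proposition 5.** Fix any set $S$, any arrival order and any clustering $\mathcal K$. Put
$$\lambda_K=\frac{|K|}{|K\cap S|+1},\qquad \hat y(v)=\sum_{K\in\mathcal K}\lambda_K\,e_K(v).$$
Then $\|y_{\mathcal C}\|\le718\,\|\hat y\|$ for every symmetric norm.

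*Proof.* Fix $K\in\mathcal K$. Let $s=|K\cap S|$ and $B=B_K=\{v\in V:e_K(v)>s/4\}$.

*Step 1: $K\setminus B$ is a clique of $H$ with no $H$-neighbors outside $K\cup B$.*

If $s=0$, every $u\in K\setminus B$ has $N[u]=K$ and $\sigma(u)=\emptyset$. The claim then follows from the definition of $H$.

Let $s\ge1$. For $u\in K\setminus B$, put $a_u=|(K\cap S)\setminus\sigma(u)|$ and $b_u=|\sigma(u)\setminus K|$. Then $a_u+b_u\le s/4$ and $|\sigma(u)|=s-a_u+b_u>0$. For $u,v\in K\setminus B$,
$$2|\sigma(u)\cap\sigma(v)|-|\sigma(u)|\ge2(s-a_u-a_v)-(s-a_u+b_u)=s-(a_u+b_u)-2a_v>0.$$
The same holds with $u$ and $v$ exchanged, so distinct $u,v$ are adjacent. For $x\notin K\cup B$ we have $|\sigma(x)\cap K|\le s/4$. Therefore
$$2|\sigma(u)\cap\sigma(x)|-|\sigma(u)|\le2(s/4+b_u)-(s-a_u+b_u)=a_u+b_u-s/2<0,$$
and $u,x$ are not adjacent.

*Step 2: at most $2|B|$ vertices of $K\setminus B$ are discarded.*

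Let $v\in K\setminus B$ and $j=|K\cap R_v|$, so $j\ge s$. By Step 1, $v$ has at most $j+|B|$ earlier $H$-neighbors. Also $|N[v]\cap R_v|\ge j-s/4\ge3j/4$. If $v$ is discarded, then $j+|B|>3j/2$, so $j<2|B|$. Thus $v$ is among the first $2|B|$ processed vertices of $K$.

*Step 3: charging.*

Apply Lemma 3 with $A$ the undiscarded part of $K\setminus B$ and $Z$ the undiscarded part of $B$. By Step 2, $|K\setminus A|\le3|B|$. Hence $M(K)\le11|B_K|$.

If $v\in B_K$, integrality gives $4e_K(v)\ge s+1$, so $|K|\le4\lambda_Ke_K(v)$. Lemma 4(ii) now gives $\|m\|\le44\|\hat y\|$. Since every $\lambda_K\ge1/2$, we also have $y\le2\hat y$. Lemma 4(i) gives the factor $7\cdot2+16\cdot44=718$. $\square$

### Averaging over the sample

Let $K$ be a fixed set of size $k$, so that $s=|K\cap S|\sim\mathrm{Bin}(k,\varepsilon)$. For an integer $q\ge1$,
$$\mathbb E\frac1{(s+1)\cdots(s+q)}=\frac{k!}{(k+q)!\,\varepsilon^{q}}\sum_{t=0}^k\binom{k+q}{t+q}\varepsilon^{t+q}(1-\varepsilon)^{k-t}\le\frac1{(k\varepsilon)^q}.$$
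Since $s+i\le i(s+1)$ for $i\ge1$, it follows that
$$\mathbb E\lambda_K^q\le q!/\varepsilon^q\le(q/\varepsilon)^q.\tag{6}$$

Let $p<\infty$, and let $\mathcal K$ be optimal for $\ell_p$. Minkowski's inequality, (5), and (6) with $q=\lceil p\rceil$ give
$$(\mathbb E\,\hat y(v)^p)^{1/p}\le\frac{2\lceil p\rceil}{\varepsilon}\,y(v).$$
Summing $p$-th powers and applying Proposition 5,
$$\mathbb E\|y_{\mathcal C}\|_p\le\big(\mathbb E\|y_{\mathcal C}\|_p^p\big)^{1/p}\le\frac{1436\lceil p\rceil}{\varepsilon}\,\mathrm{OPT}_p .$$

For the logarithmic bound, fix for each $i\le n$ a clustering $\mathcal K_i$ minimizing $T_i(y_{\mathcal K_i})$. Let $\Lambda$ be the largest $\lambda_K$ among the at most $n^2$ clusters of these clusterings. By Proposition 5 and (5), every clustering $\mathcal D$ and every $i$ satisfy
$$T_i(y_{\mathcal C})\le1436\,\Lambda\,T_i(y_{\mathcal K_i})\le1436\,\Lambda\,T_i(y_{\mathcal D}).$$
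By dominance, $\mathcal C$ is within a factor $1436\Lambda$ of optimal for every symmetric norm.

Take $q=\lceil3\ln n\rceil$. By (6), $\mathbb E\Lambda^q\le n^2(q/\varepsilon)^q$. Therefore $\mathbb E\Lambda\le \mathrm{e}q/\varepsilon$, and
$$\Pr[\Lambda>\mathrm{e}q/\varepsilon]\le n^2\mathrm{e}^{-q}\le1/n.$$
This proves Theorem 1(a). $\square$

## 4. Random order: proof of Theorem 2(a)

The algorithm is Majority($G$). By (1), $r(v)\le3|N[v]|$, so (3) holds. The main step is a bound on the recovery error that is quadratic in the numbers $e_K(v)$.

**Lemma 6.** Let $K\subseteq V$ be a fixed set of size $k\ge1$, and let $Q=\sum_{v\in V}e_K(v)^2$. In random order, $\mathbb E\,M(K)=O(Q/k^2)$.

*Proof.* Let $\Gamma$ be the graph on $V$ whose edges are the non-edges of $G$ inside $K$ and the edges of $G$ leaving $K$. Vertex $v$ has degree $e_K(v)$ in $\Gamma$, and every edge of $\Gamma$ meets $K$. So the number of edges satisfies
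$$|\Gamma|\le\sum_{v\in K}e_K(v)\le\min\{Q,\sqrt{kQ}\}.\tag{7}$$
If $Q=0$, then $M(K)=0$ by Lemma 3. If $Q\ge1$ and $k\le100$, the bound $M(K)\le k$ suffices. So assume $k>100$.

For $100\le j<k$, let $P_j$ be the set of vertices that arrive before the $(j+1)$-st vertex of $K$, and let $P_k=V$. Let $X_j$ be the number of $\Gamma$-edges inside $P_j$. Define the event
$$\mathcal E=\{X_j>(j/100)^2\text{ for some }100\le j\le k\}.$$
Let $j(v)$ be the number of vertices of $K$ that arrive before $v$. Call $v$ *bad* if $j(v)\ge100$ and $v$ has more than $j(v)/10$ earlier $\Gamma$-neighbors. Let $\beta$ be the number of bad vertices.

*Step 1: outside $\mathcal E$, we have $M(K)\le9X_{100}+\beta$.*

We first show that bad vertices are rare in every prefix. For $i\ge0$, consider the bad vertices $u$ with $100\cdot2^i\le j(u)<100\cdot2^{i+1}$. They lie in $P_{\min\{k,\,100\cdot2^{i+1}\}}$, which spans at most $4^{i+1}$ edges of $\Gamma$. Each is the later endpoint of more than $10\cdot2^i$ of these edges, so there are at most $0.4\cdot2^i$ of them. Summing over $i$ with $100\cdot2^i\le j$ gives
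$$\#\{u\text{ bad}:j(u)\le j\}\le0.008\,j.\tag{8}$$

Outside $\mathcal E$ we have $X_{100}\le1$. Apply (2) to the run on $G[P_{100}]$ and the set $K\cap P_{100}$. Take $B$ to consist of one endpoint of the $\Gamma$-edge if there is one, and $B=\emptyset$ otherwise. Since $|K\cap P_{100}|=100>9$, we obtain an actual cluster $C$ that at this time differs from $K\cap P_{100}$ in at most $9X_{100}$ vertices.

We follow $C$ from then on. Let $K'$ denote the part of $K$ that has arrived. We claim that $|C\triangle K'|$ is always at most $9X_{100}$ plus the number of bad vertices so far.

Suppose this holds just before $v$ arrives, and put $j=j(v)=|K'|\ge100$. By (8),
$$|C\triangle K'|\le9+0.008j\le0.1j,\qquad\text{so}\qquad |C|\ge0.9j.$$
There are three cases.

- If $v$ is bad, then $|C\triangle K'|$ grows by at most one.
- If $v\notin K$ is not bad, it has at most $0.1j$ neighbors in $K'$, hence at most $0.2j$ in $C$. It is not eligible for $C$.
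- If $v\in K$ is not bad, its set of earlier neighbors differs from $K'$ in at most $0.1j$ vertices, and from $C$ in at most $0.2j$. Since $0.2j<|C|/3$, it is eligible for $C$. It has at most $0.2j$ earlier neighbors outside $C$, so any other cluster for which it is eligible has size below $0.3j$. It therefore joins $C$.

In the last two cases $|C\triangle K'|$ does not change. This proves the claim and Step 1.

*Step 2: $\mathbb E\beta=O(Q/k^2)$.*

Fix $v$, an integer $j\in[100,k]$, and a set $U$ of two $\Gamma$-neighbors of $v$. Put $b=|U\setminus K|\le2$ and $\nu=|K\cup U\cup\{v\}|\ge k$. If $j(v)=j$ and $U$ precedes $v$, then $v$ has position $j+b+1$ among these $\nu$ vertices. So this event is either impossible or has probability at most
$$\frac1\nu\cdot\frac{(j+b)(j+b-1)}{(\nu-1)(\nu-2)}\le\frac1\nu\Big(\frac{j+b+1}{\nu}\Big)^2\le\frac{(j+3)^2}{k^3}.$$
If $v$ is bad and $j(v)=j$, then at least $j^2/400$ such pairs $U$ precede $v$. By Markov's inequality,
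$$\Pr[v\text{ is bad and }j(v)=j]\le\frac{400}{j^2}\binom{e_K(v)}2\frac{(j+3)^2}{k^3}=O\big(e_K(v)^2/k^3\big).$$
Summing over $j$ and $v$ proves Step 2.

*Step 3: $\mathbb EX_{100}=O(Q/k^2)$ and $\Pr[\mathcal E]=O(Q/k^3)$.*

Let $U$ be a set of at most four vertices, with $a$ of them in $K$ and $b\le2$ outside $K$. Reveal the sets $P_k,P_{k-1},\dots,P_{100}$ in this order. Given $P_k,\dots,P_j$, the order within $P_j$ is uniform.

Suppose $j>100$ and $U\subseteq P_j$. Then $U\subseteq P_{j-1}$ exactly when the last element of $(K\cap P_j)\cup U$ lies in $K\setminus U$. This has conditional probability $(j-a)/(j+b)$. Hence, for $100\le j\le k$,
$$\pi_j(U):=\Pr[U\subseteq P_j]=\prod_{i=j+1}^k\frac{i-a}{i+b}=\frac{\binom{j+b}{a+b}}{\binom{k+b}{a+b}}\le\Big(\frac{2j}k\Big)^{|U|}.\tag{9}$$
It also follows that $\mathbf 1[U\subseteq P_j]/\pi_j(U)$, for $j=k,k-1,\dots,100$, is a nonnegative martingale starting at $1$.

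By (7) and (9), $\mathbb EX_{100}\le|\Gamma|(200/k)^2=O(Q/k^2)$.

For each unordered pair of distinct $\Gamma$-edges, let $U$ be its set of three or four endpoints. At most two of these lie outside $K$. Summing over all such pairs, define the nonnegative martingale
$$\Phi_j=\sum_{\text{pairs}}\Big(\frac2k\Big)^{|U|}\,\frac{\mathbf 1[U\subseteq P_j]}{\pi_j(U)}.$$
At most $Q/2$ pairs share an endpoint. By (7), at most $kQ/2$ pairs are disjoint. So $\Phi_k\le12Q/k^3$.

By (9), $\Phi_j\ge\binom{X_j}2/j^4$. If $X_j>(j/100)^2$, then $X_j\ge2$, and so
$$\Phi_j\ge\frac{X_j^2}{4j^4}>\frac{10^{-8}}4.$$
Doob's maximal inequality gives $\Pr[\mathcal E]\le4\cdot10^8\,\Phi_k=O(Q/k^3)$.

Combining the three steps,
$$\mathbb E\,M(K)\le k\Pr[\mathcal E]+9\,\mathbb EX_{100}+\mathbb E\beta=O(Q/k^2).\qquad\square$$

For $p<2$ we need to truncate the large values of $e_K$.

**Corollary 7.** For every fixed set $K$ of size $k\ge1$, we have $\mathbb E\,M(K)=O(W)$, where
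$$W=\sum_{v\in V}\min\{1,e_K(v)/k\}^2.$$

*Proof.* Obtain $K_0$ from $K$ by deleting the vertices with $e_K(v)>k$. Let $h$ be their number, so $h\le W$. If $h>k/2$, then $M(K)\le k\le2W$.

Suppose $h\le k/2$. For $v\in K_0$ we have $e_{K_0}(v)\le e_K(v)+h$. For all other $v$ we have $e_{K_0}(v)\le\min\{k,e_K(v)\}$. Thus
$$\sum_ve_{K_0}(v)^2\le2k^2W+2kh^2\le3k^2W.$$
Since $|K_0|\ge k/2$, Lemma 6 gives $\mathbb E\,M(K)\le h+\mathbb E\,M(K_0)=O(W)$. $\square$

*Proof of Theorem 2(a).* Let $1\le p\le2$, and let $\mathcal K$ be optimal for $\ell_p$. We have $\min\{1,x\}^2\le x^p$ for all $x\ge0$. So Corollary 7 and (5) give
$$\mathbb E\|m\|_p^p=\sum_{K\in\mathcal K}|K|^p\,\mathbb E\,M(K)\le O(1)\sum_v\sum_{K\in\mathcal K}e_K(v)^p\le O(1)\sum_v(2y(v))^p.$$
By Jensen's inequality and Lemma 4(i), $\mathbb E\|y_{\mathcal C}\|_p=O(\mathrm{OPT}_p)$.

For $p>2$, use $\|x\|_p\le\|x\|_2\le n^{1/2-1/p}\|x\|_p$ to get
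$$\mathbb E\|y_{\mathcal C}\|_p\le\mathbb E\|y_{\mathcal C}\|_2=O(\mathrm{OPT}_2)=O(n^{1/2-1/p})\,\mathrm{OPT}_p.\qquad\square$$

## 5. Lower bounds

Both proofs use the following facts, valid for any clustering $\mathcal C$ and distinct vertices $u,v$.

- **(F1)** If $u$ and $v$ share a cluster, then $y_{\mathcal C}(u)+y_{\mathcal C}(v)\ge|N[u]\triangle N[v]|$.
- **(F2)** If they do not, then $y_{\mathcal C}(u)+y_{\mathcal C}(v)$ is at least their number of common neighbors.

### Proof of Theorem 1(b)

Following [7], we use disjoint copies of the gadget from [11]. We choose the gadget size as a function of $p$. Put
$$L=\min\{p,\ln n\},\qquad k=\Big\lceil\frac L{16\varepsilon}\Big\rceil+1,\qquad g=\Big\lfloor\frac n{2k}\Big\rfloor.$$
Take $g$ disjoint gadgets of $2k$ vertices each, and leave any remaining vertices isolated. Each gadget has two special vertices $u,v$. Independently and with equal probability, it is either

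1. a single clique, or
2. two $k$-cliques joined only by the edge $uv$.

In all cases $\mathrm{OPT}_p\le(2g)^{1/p}$. Present the gadgets one after another, each starting with $u$ and $v$, and skip the sampled vertices.

We have $1-\varepsilon\ge \mathrm e^{-2\varepsilon}$ for $\varepsilon\le3/4$. So a gadget is disjoint from $S$ with probability
$$\theta=(1-\varepsilon)^{2k}\ge \mathrm e^{-L/4-6}.$$
Since $\varepsilon\ge n^{-1/2}$, we have $g\theta=\Omega(n^{1/4}/\log n)$. This is at least $16$ for large $n$.

Say that a gadget disjoint from $S$ *fails* if it has type 1 and $u,v$ are separated, or it has type 2 and they share a cluster. When $v$ is placed, the type is independent of everything the algorithm has seen, including all earlier gadgets. So the gadget fails with conditional probability $1/2$.

The number of failing gadgets is therefore $\mathrm{Bin}(g,\theta/2)$, with mean at least $8$. By Chebyshev's inequality, it is at least $g\theta/4$ with probability at least $1/2$. By (F1) and (F2), each failing gadget contains a vertex of cost at least $k-1$. So the competitive ratio is at least
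$$\frac{\frac12(k-1)(g\theta/4)^{1/p}}{(2g)^{1/p}}=\frac{k-1}2\Big(\frac\theta8\Big)^{1/p}\ge\frac{k-1}{16\,\mathrm e^7}=\Omega(L/\varepsilon).$$
The inequality uses $L\le p$ and $p\ge1$. $\square$

### Proof of Theorem 2(b)

It suffices to treat $n=k^2$ with $k\ge6$ even. For other large $n$, take the largest such $k$ with $k^2\le n$. An algorithm for $n$ vertices yields one for $k^2$ vertices by inserting isolated dummy vertices at random positions. The dummies do not change the optimum, and deleting them from the output does not increase any cost.

Let $G$ consist of $k$ disjoint *groups*, each a $k$-clique minus a perfect matching. Call the two ends of a deleted edge *partners*. Clustering by groups costs $1$ at each vertex, so $\mathrm{OPT}_p\le k^{2/p}$.

Let $x_1,x_2,\dots$ be the random order. Give the vertices uniformly random names, so that the sequence of names seen is independent of this order. Fix that sequence and the algorithm's random bits. Its decisions then depend only on the adjacencies among the arrivals.

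Let $\mathcal A_t$ be the event that the clustering of $x_1,\dots,x_t$ agrees with the partition into groups. Decisions are irrevocable, so these events are decreasing in $t$. Put $\varphi=1-\Pr[\mathcal A_n]$.

Let $1\le t\le k/2$, and let $a_t$ be the number of groups containing exactly one of $x_1,\dots,x_t$. Two given arrivals share a group with probability $1/(k+1)$. So
$$\mathbb Ea_t\ge t\Big(1-\frac{t-1}{k+1}\Big)\ge\frac t2.$$

Condition on values of $x_1,\dots,x_t$ for which $\mathcal A_t$ holds. The algorithm's response to a next vertex with no earlier neighbors is now determined.

- If the response is to open a new cluster, it is wrong whenever $x_{t+1}$ is the partner of a vertex that is so far alone in its group. There are $a_t$ such choices of $x_{t+1}$.
- If the response is to join an existing cluster, it is wrong whenever $x_{t+1}$ lies in a group with no arrivals. There are at least $k\ge a_t$ such choices.

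Since $a_t\le t$, it follows that
$$\Pr[\mathcal A_t\setminus\mathcal A_{t+1}]\ge\frac{\mathbb E[a_t\mathbf 1_{\mathcal A_t}]}{k^2}\ge\frac{t\,(1/2-\varphi)}{k^2}.$$
If $\varphi\le1/2$, summing over $t\le k/2$ gives $\varphi\ge(1/2-\varphi)/8$. So in every case $\varphi\ge1/18$.

When $\mathcal A_n$ fails, either two vertices of different groups share a cluster, or two vertices of one group are separated. By (F1) or (F2), one of them has cost at least $(k-4)/2$. Hence $\mathbb E\|y_{\mathcal C}\|_p\ge(k-4)/36$, and the ratio is
$$\Omega(k^{1-2/p})=\Omega(n^{1/2-1/p}).\qquad\square$$

## 6. A by-product for metric weights

The same lemmas extend the theorem of [8] from $\ell_1$ to all symmetric norms. Here the input is a pseudometric $d:V\times V\to[0,1]$, revealed in adversarial order, and
$$y_{\mathcal C}(v)=\sum_{u\in\mathcal C(v)}d(u,v)+\sum_{u\notin\mathcal C(v)}(1-d(u,v)).$$

**Proposition 8.** Let $H$ join the pairs at distance at most $1/2$. Then Majority($H$) is $1159$-competitive for all symmetric norms simultaneously.

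*Proof.* The proof of Lemma 4 uses the definition of cost only in the first inequality of (4), which still holds. A vertex $v$ has at most $|\mathcal K(v)|-1+2y(v)$ neighbors in $H$, so (1) implies (3).

For $K\in\mathcal K$, put $e_K(v)=y(v)$ if $v\in K$, and $e_K(v)=\sum_{u\in K}(1-d(u,v))$ otherwise. Then (5) holds. Let $B_K=\{v:e_K(v)\ge|K|/4\}$.

Every vertex of $K\setminus B_K$ has average distance less than $1/4$ to $K$. By the triangle inequality, these vertices form a clique of $H$. Any neighbor of this clique outside $K$ has average distance less than $3/4$ to $K$, so it lies in $B_K$. By (2), $M(K)\le9|B_K|$.

In Lemma 4(ii) we have $w\le8y$ by (5), so $\|m\|\le72\|y\|$. Lemma 4(i) gives the ratio $7+16\cdot72=1159$. $\square$
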